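\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\vec}{\mathbf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Equilibrium Existence Problem for Congestion Games\\ with Player-Specific Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which networks guarantee a pure Nash equilibrium in every congestion game with player-specific costs? Milchtaich posed this question in 2006. We answer it: an undirected two-terminal network has this property if and only if it has neither $K_4$ nor the doubled triangle as a minor. The position of the terminals plays no role. On these networks, equilibria exist even when the players have different terminals and split integral demands over several routes. Every other network carries a game with at most three players and no pure equilibrium.

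The existence part follows from a characterization that is not tied to networks. A family of box-integer strategy sets guarantees pure equilibria for all regular player-specific costs if and only if the matrix of its elementary exchanges is totally unimodular. The criterion applies to all families of set systems, and it contains the known existence theorems for singleton, matroid and polymatroid games. The regularity condition is the one that Harks, Klimm and Peis developed for polymatroids.
\end{abstract}

\section{Introduction}

We study games in which players $i\in N=\{1,\dots,n\}$ share a finite set $E$ of resources. Player~$i$ selects a usage vector $\vec x_i$ from a finite set $X_i\subseteq\N^E$. If the other players together place $t_e$ units on resource $e$, she faces the problem
\begin{equation}\tag{$P_i(\vec t)$}\label{problem}
\begin{aligned}
\text{minimize } & \sum_{e\in E} C_{i,e}(x_{i,e};t_e)\\
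\text{subject to } & \vec x_i\in X_i .
\end{aligned}
\end{equation}
A \emph{pure Nash equilibrium} is a profile in which every player solves her problem. In the classical case, strategies are subsets of $E$, and player $i$ pays $c_{i,e}(\ell_e)$ for each resource $e$ that she uses. Here $\ell_e$ is the number of users of $e$, and $c_{i,e}$ is non-decreasing. Because the cost functions depend on the player, an equilibrium may fail to exist.

\subsection{The Topological Existence Problem}

A \emph{two-terminal network} is a loopless undirected multigraph $G$ with two distinct vertices $o$ and $d$ such that every vertex and every edge lies on a simple $o$--$d$ path. A \emph{player-specific game on $G$} is specified by a direction for each edge, a set of allowed edges for each player, and non-negative, non-decreasing functions $c_{i,e}$. The strategies of a player are the simple directed $o$--$d$ paths in her allowed edges, and at least one such path must exist. The network has the \emph{existence property} if all such games have a pure Nash equilibrium.

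Milchtaich~\cite{Milchtaich06} asked for a characterization of these networks, and also for its counterpart with weighted players. He later solved the weighted problem and recorded that the player-specific one remained open~\cite{Milchtaich15}. We are not aware of a solution since then.

A small example shows the difficulty. On parallel edges, one can add the players one at a time~\cite{Milchtaich96}. A new player creates one unit of surplus load, and each subsequent best response moves this unit to another edge. Now let two parallel edges be reached through a common trunk edge, and let two further edges lead directly from $o$ to $d$. A new player can raise the load on the trunk and on one branch. This can drive a user of the \emph{other} branch to a direct edge. There are then two surpluses and one deficit, and the argument for parallel edges no longer applies.

\subsection{Our Results for General Strategy Sets}

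We use the cost model of Harks, Klimm and Peis~\cite{HKP}. They derive equilibria from the way in which solutions of \ref{problem} react to a change of one unit. Their \emph{regularity} condition compares the effect of a foreign unit on marginal costs with the effect of an own unit. Their convergence proof evaluates marginal costs at fixed reference loads, which exceed the true loads by at most one.

Our proof also uses reference loads, but as continuous variables. For regular costs, a strategy that is optimal at a reference vector $\vec y$ is a true best response whenever the load of each resource $e$ lies in $[y_e-1,y_e]$ (Theorem~\ref{thm:window}). Thus an error of one unit can be tolerated on all resources at once. It remains to ask which strategy sets allow all errors to be kept this small.

The answer depends on the \emph{exchange vectors} of the strategy sets. For a set system, these are the edge vectors of its convex hull. For a polymatroid, they are the moves of one unit between two resources. Theorems~\ref{thm:existence} and~\ref{thm:converse} together give the following characterization. The terms are defined in \S~\ref{sec:prelim}.

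\begin{theorem}\label{thm:general}
Let $\X$ be a family of box-integer subsets of $\N^E$. Every game with regular costs and strategy sets from $\X$ has a pure Nash equilibrium if and only if the exchange vectors of the sets in $\X$ form a totally unimodular matrix.
\end{theorem}

Every subset of $\{0,1\}^E$ is box-integer, so no restriction is imposed on classical strategy sets. Costs in this theorem may have either sign. We comment on non-negative costs after Theorem~\ref{thm:converse}.

\subsection{Our Results for Network Games}

The \emph{doubled triangle} has three vertices and two parallel edges between each pair of them. Our solution of the topological existence problem reads as follows.

\begin{theorem}\label{thm:network}
For a two-terminal network $G$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G$ has the existence property.
\item Every player-specific game on $G$ with at most three players has a pure Nash equilibrium.
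\item $G$ has neither $K_4$ nor the doubled triangle as a minor.
\end{enumerate}
\end{theorem}

The class in (iii) includes all extension-parallel networks, such as the example above. It also includes all networks in which one vertex meets every cycle, such as the Wheatstone network. On these graphs we prove existence for a larger class of games, with player-specific terminals and integer-splittable demands (Theorem~\ref{thm:flows}).

Our existence proof uses a fixed point theorem. In contrast to \cite{HKP}, we do not obtain an efficient algorithm.

\subsection{Related Work}

\paragraph{Player-Specific Congestion Games}
Rosenthal~\cite{Rosenthal73a} proved existence for arbitrary set systems when all players have the same cost functions. He also observed that existence can fail for integer-splittable demands~\cite{Rosenthal73b}. For player-specific costs, Milchtaich~\cite{Milchtaich96} proved existence for singleton strategies, and Ackermann, R\"oglin and V\"ocking~\cite{ARV} extended it to matroid bases. Tran-Thanh et al.~\cite{Tran} treated integer-splittable singleton games with convex costs. The polymatroid theorem of \cite{HKP} contains these three existence results.

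Both \cite{ARV} and \cite{HKP} show that their structures are maximal when one is free to choose how the strategy sets of different players overlap. In a given network there is no such freedom, so these results do not decide the topological problem. Theorem~\ref{thm:general} treats a prescribed overlap.

Existence results and counterexamples for particular networks appear in \cite{Milchtaich06,Milchtaich15}. We do not claim that small games without equilibria are new. Our contribution on the negative side is to find one in every network outside the class~(iii). Deciding whether a given player-specific network game has an equilibrium is NP-complete~\cite{AS}.

\paragraph{Unimodularity and Equilibria}
Unimodular systems of edge directions govern the existence of competitive equilibria with indivisible goods; see Danilov, Koshevoy and Murota~\cite{DKM} and Baldwin and Klemperer~\cite{BK}. We borrow from this literature the plan of solving a convexified problem and then rounding. Lemma~\ref{lem:round} is a version of its integrality argument. What transfers the plan to Nash equilibria, where players take their own effect on the loads into account, is Theorem~\ref{thm:window}. The totally unimodular congestion games of Del Pia, Ferris and Michini~\cite{DFM} are a different class. There, the costs are common to all players and the \emph{constraint} matrices are totally unimodular, which holds in every network.

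\section{Preliminaries}\label{sec:prelim}

Let $\N=\{0,1,2,\dots\}$, and let $\chi_e$ be the unit vector of $e\in E$. A matrix is \emph{totally unimodular} if all its square submatrices have determinant $0$ or $\pm1$. Given a profile $(\vec x_i)_{i\in N}$, the \emph{load} of $e$ is $\ell_e=\sum_i x_{i,e}$. The cost of player $i$ is $\sum_e C_{i,e}(x_{i,e};\ell_e-x_{i,e})$.

For $C:\N\times\N\to\R$ and $x\ge1$, write $C^-(x;t)=C(x;t)-C(x-1;t)$.

\begin{definition}[Regularity \cite{HKP}]
The function $C$ is \emph{regular} if
\begin{equation}\label{eq:regular}
C^-(x;t)\le C^-(x;t+1)\le C^-(x+1;t)\qquad\text{for all }x\ge1,\ t\ge0 .
\end{equation}
\end{definition}

\begin{example}\label{ex:costs}
If $c$ is non-decreasing, then $C(x;t)=\sum_{s=1}^x c(t+s)$ is regular, because $C^-(x;t)=c(x+t)$. For $x\in\{0,1\}$ this is the classical model. If $c$ is also convex, then $C(x;t)=x\,c(x+t)$ is regular. Indeed, with $\ell=x+t$ its marginal cost is $c(\ell)+(x-1)(c(\ell)-c(\ell-1))$, which is non-decreasing in each of $x$ and $\ell$.
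\end{example}

A \emph{unit box} is a set $B=\vec z+[0,1]^E$ with $\vec z\in\Z^E$.

\begin{definition}[Exchange vectors]
A finite non-empty set $X\subseteq\N^E$ is \emph{box-integer} if
\[
\conv(X)\cap B=\conv(X\cap B)\qquad\text{for every unit box }B .
\]
An \emph{exchange vector} of $X$ is a difference $\vec b-\vec a$ of adjacent vertices of one of the polytopes $\conv(X\cap B)$. For a family $\X$ of box-integer sets, $D(\X)$ is the matrix whose columns are the exchange vectors of all members of $\X$.
\end{definition}

Box-integer sets are also known as integrally convex sets~\cite{Murota}. All entries of $D(\X)$ lie in $\{0,\pm1\}$. In a game with strategy sets from $\X$, several players may have the same set.

Let $Z$ be a cycle in the undirected graph underlying a digraph, and fix a direction of traversal. The \emph{signed vector} of $Z$ has entry $+1$ on forward edges, $-1$ on backward edges, and $0$ elsewhere. Two parallel edges count as a cycle.

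\begin{example}\label{ex:sets}
The following sets are box-integer.
\begin{enumerate}[label=(\alph*)]
\item Any non-empty $X\subseteq\{0,1\}^E$. The non-empty sets $\conv(X)\cap B$ are faces of $\conv(X)$, so the exchange vectors are the edge vectors of $\conv(X)$.
\item The integral points of an integral polymatroid base polytope. Its non-empty intersections with unit boxes are integral base polytopes, and their edge vectors have the form $\chi_e-\chi_f$; see~\cite{Fujishige}.
\item A non-empty set consisting of all integral flows with given integral supplies and capacities. Flow polytopes with integral bounds are integral, and their edges are parallel to signed vectors of cycles; see~\cite{Schrijver}. Hence every exchange vector is the signed vector of a cycle.
\end{enumerate}
\end{example}

\section{Sensitivity Results}\label{sec:sensitivity}

Let $C$ be regular. For integers $s\ge1$ and $y\ge0$, put
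\[
m(s,y)=C^-\bigl(s;\max\{y-s,0\}\bigr).
\]
For $y\ge s$, this is the marginal cost of the player's $s$-th unit at total load $y$. Extend $m(s,\cdot)$ to real $y\ge0$ by linear interpolation.

\begin{observation}\label{obs:monotone}
The function $m(s,y)$ is non-decreasing in both arguments.
\end{observation}

\begin{proof}
It suffices to consider integral $y$. Monotonicity in $y$ is the first inequality of \eqref{eq:regular}. If $y\ge s+1$, the second inequality gives
\[
m(s,y)=C^-(s;y-s)\le C^-(s+1;y-s-1)=m(s+1,y).
\]
If $y\le s$, the two inequalities together give $m(s,y)=C^-(s;0)\le C^-(s+1;0)=m(s+1,y)$.
\end{proof}

For real $x,y\ge0$, define
\[
F(x;y)=\int_0^x m(\lceil s\rceil,y)\,ds .
\]
This function is jointly continuous. In $x$, it is convex by Observation~\ref{obs:monotone}, and it is affine between consecutive integers. Let $F_{i,e}$ be obtained in this way from $C_{i,e}$. The \emph{reference cost} of player $i$ at $\vec y\in\R_+^E$ is
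\[
f_i(\vec x;\vec y)=\sum_{e\in E}F_{i,e}(x_e;y_e).
\]
A minimizer of the reference cost is insensitive to changes of the loads within a unit window.

\begin{theorem}\label{thm:window}
Let the costs of player $i$ be regular, and let $\vec x$ minimize $f_i(\cdot;\vec y)$ over $X_i$. Then $\vec x$ solves \ref{problem} for every $\vec t\in\N^E$ with
\begin{equation}\label{eq:window}
x_e+t_e\le y_e\le x_e+t_e+1\qquad\text{for all }e\in E .
\end{equation}
\end{theorem}

\begin{proof}
Fix a resource and omit the indices $i$ and $e$. We have $C^-(s;t)=m(s,s+t)$ for all $s\ge1$. If $s>x$, then $s+t\ge y$, and hence $C^-(s;t)\ge m(s,y)$. If $s\le x$, then $s+t\le y$, and hence $C^-(s;t)\le m(s,y)$. Summing the first inequality over the added units, or the second over the removed units, gives
\[
C(z;t)-C(x;t)\ge F(z;y)-F(x;y)\qquad\text{for all }z\in\N .
\]
Therefore every $\vec z\in X_i$ satisfies
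\[
\sum_{e\in E}\bigl(C_{i,e}(z_e;t_e)-C_{i,e}(x_e;t_e)\bigr)\ge f_i(\vec z;\vec y)-f_i(\vec x;\vec y)\ge0 . \qedhere
\]
\end{proof}

The next lemma shows that totally unimodular exchanges permit rounding with an error of less than one unit on every resource.

\begin{lemma}\label{lem:round}
Let $Q_1,\dots,Q_n\subseteq\R^E$ be integral polytopes whose edge vectors are columns of one totally unimodular matrix $D$. Let $\bar{\vec x}_i\in Q_i$ and $\bar\ell_e=\sum_i\bar x_{i,e}$. Then there are integral points $\vec x_i\in Q_i$ with
\begin{equation}\label{eq:round}
\lfloor\bar\ell_e\rfloor\le\sum_{i\in N}x_{i,e}\le\lceil\bar\ell_e\rceil\qquad\text{for all }e\in E .
\end{equation}
\end{lemma}

\begin{proof}
The points of $Q_1\times\dots\times Q_n$ that satisfy \eqref{eq:round} form a non-empty polytope. Let $(\vec x_i)_{i\in N}$ be a vertex of it. We show that this vertex is integral.

Let $Q_i'$ be the face of $Q_i$ that has $\vec x_i$ in its relative interior, and let $\vec v_i$ be a vertex of $Q_i'$. The edge vectors of $Q_i'$ span its space of directions. Choose a basis among them, possibly empty, and let $D_i$ be the matrix with these columns. Then $\vec x_i=\vec v_i+D_i\lambda_i$ for some vector $\lambda_i$. Let $J$ be the set of resources for which $\sum_i x_{i,e}$ is an integer, and let $A$ consist of the rows of $[D_1\ \cdots\ D_n]$ indexed by $J$.

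Suppose that $A\mu=0$ for some $\mu=(\mu_1,\dots,\mu_n)\neq0$. For small $\varepsilon>0$, the points $\vec x_i\pm\varepsilon D_i\mu_i$ lie in $Q_i'$. They satisfy \eqref{eq:round}, because the loads in $J$ do not change and both inequalities are strict outside $J$. Since some $D_i\mu_i$ is non-zero, this contradicts the choice of a vertex.

Thus $A$ has full column rank. If it has no columns, then $\vec x_i=\vec v_i$ for all $i$. Otherwise, it has a non-singular square submatrix that uses all its columns. Up to the order of the columns, this is a submatrix of $D$, so its determinant is $\pm1$. For $\lambda=(\lambda_1,\dots,\lambda_n)$, the vector $A\lambda$ is integral by the definition of $J$. Hence $\lambda$ is integral, and so is every $\vec x_i$.
\end{proof}

\section{Equilibrium Existence}\label{sec:existence}

We now choose the reference loads so that the rounded loads fall into the window \eqref{eq:window}.

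\begin{theorem}\label{thm:existence}
Let $\X$ be a family of box-integer sets such that $D(\X)$ is totally unimodular. Then every game with regular costs and strategy sets from $\X$ has a pure Nash equilibrium.
\end{theorem}

\begin{proof}
Let $K\in\N$ bound the load of every resource in every profile. For real $\ell\in[0,K]$, put
\[
\Lambda(\ell)=\bigl[\lceil\ell\rceil,\ \lfloor\ell\rfloor+1\bigr].
\]
This is the interval $[\ell,\ell+1]$ if $\ell$ is an integer, and the single point $\lceil\ell\rceil$ otherwise. The graph of $\Lambda$ is a closed staircase curve.

On the compact convex set $\prod_i\conv(X_i)\times[0,K+1]^E$, consider the correspondence
\[
\bigl((\vec x_i)_{i\in N},\vec y\bigr)\ \longmapsto\ \prod_{i\in N}\ \operatorname*{arg\,min}_{\vec z\in\conv(X_i)}f_i(\vec z;\vec y)\ \times\ \prod_{e\in E}\Lambda\Bigl(\sum_{i\in N}x_{i,e}\Bigr).
\]
Each $f_i$ is continuous, and convex in its first argument. The correspondence therefore has non-empty convex values and a closed graph. By Kakutani's theorem, it has a fixed point $((\bar{\vec x}_i)_{i\in N},\vec y)$. Put $\bar\ell_e=\sum_i\bar x_{i,e}$.

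Choose a unit box $B_i\subseteq\R_+^E$ that contains $\bar{\vec x}_i$. The function $f_i(\cdot;\vec y)$ is affine on $B_i$. Its minimizers over $\conv(X_i)\cap B_i=\conv(X_i\cap B_i)$ thus form a face $Q_i$ of this polytope. The face $Q_i$ is integral, and its edge vectors are columns of $D(\X)$. It contains $\bar{\vec x}_i$, so all its points minimize $f_i(\cdot;\vec y)$ over the whole of $\conv(X_i)$.

Lemma~\ref{lem:round} yields integral points $\vec x_i\in Q_i$ whose loads satisfy $\lfloor\bar\ell_e\rfloor\le\ell_e\le\lceil\bar\ell_e\rceil$. Each $\vec x_i$ is a vertex of $B_i$ and lies in $\conv(X_i\cap B_i)$, so it belongs to $X_i$. Since $y_e\in\Lambda(\bar\ell_e)$, we have
\[
\ell_e\le\lceil\bar\ell_e\rceil\le y_e\le\lfloor\bar\ell_e\rfloor+1\le\ell_e+1\qquad\text{for all }e\in E .
\]
Theorem~\ref{thm:window}, applied with $t_e=\ell_e-x_{i,e}$, shows that every $\vec x_i$ is a best response.
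\end{proof}

For polymatroids, the columns of $D(\X)$ have the form $\chi_e-\chi_f$. They form the incidence matrix of a digraph, which is totally unimodular. Theorem~\ref{thm:existence} therefore contains the existence statements of \cite{Milchtaich96,ARV,Tran,HKP}. In the next section, a single exchange may affect arbitrarily many resources.

\section{Games on Networks}\label{sec:networks}

\subsection{Graphs with a Totally Unimodular Cycle Matrix}

The \emph{cycle matrix} of an oriented multigraph has the signed vectors of \emph{all} its cycles as columns. Reversing an edge negates a row, so total unimodularity of this matrix depends only on the undirected graph.

A \emph{detour} for a subpath $P$ of a path or cycle is a new path that joins the two distinct ends of $P$ and is otherwise disjoint from that path or cycle. A \emph{necklace} consists of a cycle and detours for three pairwise edge-disjoint subpaths, where the detours have no edges or inner vertices in common. Choosing the subpath or its detour in each of the three places gives eight \emph{long cycles}. The smallest necklace is the doubled triangle.

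\begin{example}\label{ex:obstructions}
The following two configurations have determinant $\pm2$.
\begin{enumerate}[label=(\alph*)]
\item Take a subdivision of $K_4$ with branch vertices $v_1,\dots,v_4$. We call its six subdivided edges \emph{segments}. Let $Z_1$ visit the branch vertices in the cyclic order $v_1v_2v_3v_4$, and let $Z_2$ visit them in the order $v_1v_2v_4v_3$. Choose an edge $e_1$ on the segment $v_1v_2$ and an edge $e_2$ on the segment $v_3v_4$.
\item Take a necklace. Let $e_i$ be an edge of its $i$-th detour, and let $Z_i$ be the long cycle that uses exactly the detours $i$ and $i+1$, with indices modulo $3$.
\end{enumerate}
Up to signs of rows and columns, the submatrices with rows $e_i$ and columns $Z_j$ are
\[
\begin{pmatrix}1&1\\1&-1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&0&1\\1&1&0\\0&1&1\end{pmatrix}.
\]
\end{example}

A \emph{series-parallel network} is obtained from single edges by series and parallel composition. A \emph{route} of it is a simple path between its terminals. We use two classical facts.
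\begin{itemize}
\item If a $2$-connected multigraph contains no subdivision of $K_4$, then deleting any edge leaves a series-parallel network whose terminals are the ends of that edge (Duffin~\cite{Duffin}).
\item The signed vectors of the paths in an oriented tree form a totally unimodular matrix (Tutte; see \cite[\S~19.3]{Schrijver}).
\end{itemize}

\begin{lemma}\label{lem:graphs}
For a loopless multigraph $G$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $G$ has neither $K_4$ nor the doubled triangle as a minor.
\item No subgraph of $G$ is a subdivision of $K_4$ or a necklace.
\item The cycle matrix of $G$ is totally unimodular.
\end{enumerate}
\end{lemma}

\begin{proof}
A necklace contracts to the doubled triangle, so (a) implies (b). Every cycle of a minor of $G$ extends to a cycle of $G$ by adding contracted edges only. The cycle matrix of a minor is therefore a submatrix of that of $G$, and (c) implies (a) by Example~\ref{ex:obstructions}.

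Assume (b). Every cycle lies in one block, so we may assume that $G$ is $2$-connected. We may also assume that $G$ is not a single edge or a cycle. Delete an edge $f$. What remains is a series-parallel network that is not a path. Write it as a series composition of one or more factors, each of which is an edge or a parallel composition. Some factor is a parallel composition of networks $H_1$ and $H_2$, say with terminals $u$ and $v$. The other factors and $f$ form a third series-parallel network $H_3$ between $u$ and $v$. Thus $G$ is the parallel composition of $H_1$, $H_2$ and $H_3$.

We claim that in every series composition used to build some $H_k$, one of the two parts is a path. A series-parallel network that is not a path involves a parallel composition, and so it contains a route with a detour. If neither part were a path, their composition would contain a route with detours for two edge-disjoint subpaths. This route extends to a route of $H_k$ with the same two detours. Routes of the other two networks close it to a cycle and supply a third detour. The result is a necklace, contrary to (b).

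Hence $G$, with terminals $u$ and $v$, is built from single edges by parallel compositions and by series compositions with paths. Orient it so that all routes are directed from $u$ to $v$. For each network $H$ in this construction, we define a tree $T_H$ that is directed away from a root, has edge set $E(H)$, and satisfies two conditions:
\begin{itemize}
\item each route of $H$ is the edge set of a path of $T_H$ that starts at the root;
\item each signed vector of a cycle of $H$ is the signed vector of a path of $T_H$.
\end{itemize}
For a single edge, take that edge. For a series composition of $H$ with a path $P$, attach the edges of $P$ as a directed path from a new root to the root of $T_H$. This composition creates no new cycle. For a parallel composition of $H$ and $H'$, identify the two roots. A new cycle consists of a route of $H$ and a reversed route of $H'$, and it corresponds to a path through the root.

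The cycle matrix of $G$ thus consists of signed vectors of paths in $T_G$, which proves (c).
\end{proof}

\subsection{Integer-Splittable Routing}

In an \emph{integer-splittable routing game} on a digraph, player $i$ has her own terminals $o_i$ and $d_i$, a set of allowed edges, and a demand $q_i\in\N$. She sends each of her $q_i$ units along a simple directed $o_i$--$d_i$ path of allowed edges. We assume that such a path exists. Her usage $x_{i,e}$ is the number of her units on edge $e$.

\begin{theorem}\label{thm:flows}
Let $G$ have neither $K_4$ nor the doubled triangle as a minor. On any orientation of $G$, every integer-splittable routing game whose costs are regular and non-decreasing in the own usage has a pure Nash equilibrium.
\end{theorem}

\begin{proof}
Let $Y_i$ be the set of usage vectors available to player $i$. Let $X_i\supseteq Y_i$ be the set of all integral $o_i$--$d_i$ flows of value $q_i$ on her allowed edges, with capacity $q_i$ on each edge. By Example~\ref{ex:sets}(c) and Lemma~\ref{lem:graphs}, the sets $X_i$ satisfy the hypothesis of Theorem~\ref{thm:existence}.

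For $\varepsilon>0$, the costs $C_{i,e}(x;t)+\varepsilon x$ are regular and strictly increasing in $x$. The game with these costs and the sets $X_i$ has an equilibrium. No equilibrium flow contains a directed cycle, since removing the cycle would lower its owner's cost. The equilibrium strategies therefore decompose into simple paths and lie in the sets $Y_i$. So they also form an equilibrium of the perturbed game on the sets $Y_i$.

There are finitely many profiles. One of them is thus an equilibrium for a sequence of values $\varepsilon\to0$, and its equilibrium inequalities persist in the limit.
\end{proof}

With unit demands and the first cost function of Example~\ref{ex:costs}, this proves the implication (iii)$\Rightarrow$(i) of Theorem~\ref{thm:network}.

\section{Strategy Sets without Total Unimodularity}\label{sec:converse}

We turn to the two converse statements. In both, we build a game in which every equilibrium would have to solve a linear system that no strategy profile solves.

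\subsection{Non-Existence for General Strategy Sets}

We first arrange the columns of a matrix so that all pivots are positive. Nested principal minors are used in a similar way in the stabilization theorem of Fisher and Fuller~\cite{FF}.

\begin{lemma}\label{lem:pivots}
Let $A$ be a non-singular $r\times r$ matrix with entries in $\{0,\pm1\}$. After permuting and negating columns, we have $A_{kk}=1$ and $\Delta_k/\Delta_{k-1}>0$ for all $k$. Here $\Delta_k$ is the $k$-th leading principal minor, and $\Delta_0=1$.
\end{lemma}

\begin{proof}
Expand $\det A$ along the last row. Some non-zero term has the same sign as $\det A$. Move its column to the last position. Then $A_{rr}\Delta_{r-1}$ and $\Delta_r$ are non-zero and have the same sign. Negating the last column if necessary, we obtain $A_{rr}=1$ and $\Delta_r/\Delta_{r-1}>0$. Now apply induction to the leading $(r-1)\times(r-1)$ block. Operations on the first $r-1$ columns multiply $\Delta_{r-1}$ and $\Delta_r$ by the same sign and leave $A_{rr}$ unchanged.
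\end{proof}

\begin{theorem}\label{thm:converse}
Let $\X$ be a family of box-integer sets such that $D(\X)$ is not totally unimodular. Then some game with regular costs and strategy sets from $\X$ has no pure Nash equilibrium.
\end{theorem}

\begin{proof}
Let $A$ be a square submatrix of $D(\X)$ with $|\det A|\ge2$, with rows $e_1,\dots,e_r$. The negative of an exchange vector is an exchange vector, so we may assume that $A$ has the form given by Lemma~\ref{lem:pivots}. Its $k$-th column comes from a vector $\vec b^k-\vec a^k$, where $\vec a^k$ and $\vec b^k$ are adjacent vertices of $\conv(X^k\cap B^k)$ for some $X^k\in\X$ and some unit box $B^k$. The determinant of $A^{-1}$ is not an integer, so there is $\vec h\in\Z^r$ with $A^{-1}\vec h\notin\Z^r$.

\emph{Choice of the group sizes.} For $\vec z\in\R^r$, write $\rho=A\vec z-\vec h$. If $\rho_1=\dots=\rho_{k-1}=0$, we can eliminate $z_1,\dots,z_{k-1}$ and obtain
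\begin{equation}\label{eq:pivot}
\rho_k=p_kz_k+\varphi_k(z_{k+1},\dots,z_r),\qquad p_k=\Delta_k/\Delta_{k-1}>0 .
\end{equation}
The function $\varphi_k$ is affine and depends only on $A$ and $\vec h$. Choose positive integers $M_r,M_{r-1},\dots,M_1$, in this order, such that
\begin{equation}\label{eq:sizes}
p_kM_k>|\varphi_k(z_{k+1},\dots,z_r)|\qquad\text{whenever }|z_j|\le M_j\text{ for all }j>k .
\end{equation}

\emph{The game.} Group $k$ consists of $2M_k$ players with strategy set $X^k$. Let $U$ be the largest entry of any of their strategies. Choose a linear function $w^k$ whose minimizers over $X^k\cap B^k$ are exactly $\vec a^k$ and $\vec b^k$. For large $\Gamma$, and then for large $\kappa$, the separable convex function
\[
g^k(\vec x)=\kappa\bigl(w^k(\vec x)+\Gamma\dist_1(\vec x,B^k)\bigr)
\]
has the same value at $\vec a^k$ and $\vec b^k$, and it exceeds this value by more than $U$ on the rest of $X^k$. Here $\dist_1$ is the $L_1$-distance. A player of group $k$ with strategy $\vec x$ pays
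\[
g^k(\vec x)+|\ell_{e_k}-T_k|,\qquad\text{where }T_k=h_k+\sum_{j=1}^rM_j\bigl(a^j_{e_k}+b^j_{e_k}\bigr).
\]
On each resource, this cost has the form $g(x)+\psi(x+t)$ with $g$ and $\psi$ convex. It is therefore regular.

\emph{There is no equilibrium.} Suppose that there is one. By changing her strategy, a player of group $k$ alters $|\ell_{e_k}-T_k|$ by at most $U$. Hence she plays $\vec a^k$ or $\vec b^k$. Let $M_k+z_k$ players of the group choose $\vec b^k$. Then $z_k$ is an integer with $|z_k|\le M_k$, and $\ell_{e_k}-T_k=\rho_k$.

Since $A_{kk}=1$, a switch from $\vec b^k$ to $\vec a^k$ lowers the integer $\rho_k$ by one, and the opposite switch raises it by one. In equilibrium, we must therefore have
\[
\rho_k>0\ \Rightarrow\ z_k=-M_k,\qquad\qquad\rho_k<0\ \Rightarrow\ z_k=M_k .
\]
For the smallest $k$ with $\rho_k\ne0$, either case contradicts \eqref{eq:pivot} and \eqref{eq:sizes}. Thus $\rho=0$ and $\vec z=A^{-1}\vec h$, which is impossible because $\vec z$ is integral.
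\end{proof}

This completes the proof of Theorem~\ref{thm:general}. The marginal costs in the construction may be negative. If all vectors within each strategy set have the same coordinate sum, this can be avoided. Replacing $C(x;t)$ by $C(x;t)-C(0;t)+\gamma x$ for a large $\gamma$ then leaves all best responses unchanged, and it makes the costs non-negative and non-decreasing. For networks, we now give a separate construction with non-negative costs and few players.

\subsection{Non-Existence for Networks}

We use the following theorem of Lempel, Even and Cederbaum~\cite{LEC}. Let $s$ and $t$ be distinct vertices of a $2$-connected graph $H$. Then there is a linear order of $V(H)$, with $s$ first and $t$ last, in which every other vertex has a smaller and a larger neighbor. We call it an \emph{$st$-order}. In such an order, every vertex lies on an increasing path from $s$ to $t$.

A \emph{local minimum} of a cycle is a vertex that is smaller than both its neighbors on the cycle. A cycle is \emph{unimodal} if it has only one local minimum. It then consists of two increasing paths from its smallest to its largest vertex.

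\begin{lemma}\label{lem:unimodal}
Let $H$ be a subdivision of $K_4$ or a necklace, and fix any $st$-order of $H$. In the first case, label the branch vertices so that $v_1<v_2<v_3<v_4$. Then the cycles $Z_i$ of Example~\ref{ex:obstructions} are unimodal.
\end{lemma}

\begin{proof}
\textbf{Case (A):} $H$ is a subdivision of $K_4$. If $t\ne v_4$, then an increasing path from $v_4$ to $t$ meets no other branch vertex. Hence $t$ is an inner vertex of a segment at $v_4$. Likewise, if $s\ne v_1$, then $s$ is an inner vertex of a segment at $v_1$, and this segment decreases from $v_1$ to $s$.

Consider a segment $v_iv_j$ with $i<j$ that does not have $t$ as an inner vertex. No inner vertex is larger than both its neighbors, so $v_j$ is the largest vertex of the segment. Thus $v_j$ is not a local minimum of any cycle that contains this segment. Both $Z_1$ and $Z_2$ contain such a segment for each $j\in\{2,3,4\}$. For $j=2$, take $v_1v_2$. For $j=3$, take $v_2v_3$ in $Z_1$ and $v_1v_3$ in $Z_2$. For $j=4$, at most one of the two segments at $v_4$ has $t$ as an inner vertex.

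An inner vertex of a segment can be a local minimum only if it equals $s$. So only $s$ and $v_1$ remain. If $s\ne v_1$ and $s$ lies on the cycle, then the cycle decreases from $v_1$ to $s$, and $v_1$ is not a local minimum.

\textbf{Case (B):} $H$ is a necklace. Each long cycle $Z$ bounds a face in some plane drawing of $H$, obtained by drawing the three unused paths outside $Z$. Suppose that $Z$ has two local minima $a$ and $a'$. Let $b$ and $b'$ be the largest vertices on the two arcs of $Z$ between them. Both are larger than $a$ and $a'$.

Let $S$ be the set of vertices that are at most $\max\{a,a'\}$. Decreasing paths to $s$ show that $S$ induces a connected subgraph. Increasing paths to $t$ show the same for its complement. Hence $H$ contains an $a$--$a'$ path and a $b$--$b'$ path that are vertex-disjoint. Their ends alternate on the boundary of a face, which is impossible in a plane graph.
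\end{proof}

\begin{theorem}\label{thm:no_nash}
If a two-terminal network $G$ has $K_4$ or the doubled triangle as a minor, then some player-specific game on $G$ with two or three players has no pure Nash equilibrium.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:graphs}, $G$ has a subgraph $H$ that is a subdivision of $K_4$ or a necklace. Put $r=2$ in the first case and $r=3$ in the second.

\emph{The orientation.} Add a new edge $od$ to $G$. Every edge of $G$ lies on a cycle with it, so the resulting graph is $2$-connected. By Menger's theorem, there are two vertex-disjoint paths from $\{o,d\}$ to $V(H)$, each meeting $H$ only in its last vertex. They may be trivial, and being disjoint, they avoid the new edge. Let $s$ be the end of the path from $o$, and let $t$ be the end of the path from $d$. Direct these paths from $o$ to $s$ and from $t$ to $d$. Fix an $st$-order of the $2$-connected graph $H$, and direct each edge of $H$ towards its larger end. Direct the remaining edges of $G$ arbitrarily.

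\emph{The strategies.} Let $Z_1,\dots,Z_r$ and $e_1,\dots,e_r$ be as in Example~\ref{ex:obstructions} and Lemma~\ref{lem:unimodal}, with indices modulo $r$. Player $i$ is allowed the two connecting paths, the cycle $Z_i$, an increasing path from $s$ to the smallest vertex of $Z_i$, and an increasing path from the largest vertex of $Z_i$ to $t$. Since $Z_i$ is unimodal, she has exactly two strategies, one through each half of $Z_i$. Their difference is the signed vector of $Z_i$, whose entries we denote by $Z_i(e)$. We encode her choice by $\sigma_i\in\{\pm1\}$, so that she uses an edge $e$ of $Z_i$ exactly when $Z_i(e)\sigma_i=1$.

\emph{The costs.} Among the $r$ cycles, the edge $e_i$ lies exactly on $Z_{i-1}$ and $Z_i$. A third player, if there is one, uses $e_i$ in both of her strategies or in neither. Let $k_i\in\{0,1\}$ be her contribution to its load, and let $k_i=0$ if $r=2$. Choose an edge $e_i'$ on the half of $Z_i$ that does not contain $e_i$, and define
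\[
c_{i,e_i}(\ell)=\begin{cases}0,&\text{if }\ell\le k_i+1,\\2,&\text{otherwise,}\end{cases}
\qquad\qquad c_{i,e_i'}(\ell)=1 .
\]
All other costs of player $i$ are zero.

\emph{There is no equilibrium.} Player $i$ pays $1$ if she avoids $e_i$. If she uses $e_i$, she pays $2$ when player $i-1$ also uses it, and $0$ otherwise. In an equilibrium, exactly one of the players $i-1$ and $i$ therefore uses $e_i$. This means that
\[
\sum_{j=1}^rZ_j(e_i)\,\sigma_j=0\qquad\text{for }i=1,\dots,r .
\]
By Example~\ref{ex:obstructions}, the matrix of this system is non-singular. Hence $\sigma=0$, contradicting $\sigma\in\{\pm1\}^r$.
\end{proof}

The restriction to allowed edges is not essential. One may allow all edges and charge each player a constant cost of $3$ on every edge that was forbidden to her. She will never use such an edge in equilibrium, because she always has a strategy of cost~$1$.

Theorem~\ref{thm:no_nash} gives the implication (ii)$\Rightarrow$(iii) of Theorem~\ref{thm:network}. Theorem~\ref{thm:flows} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is immediate. This completes the characterization.

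\end{document}
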